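\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Norm}{Norm}

\title{On a mixed approximation theorem\\ of Bugeaud and de Mathan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugeaud and de Mathan proved that a real algebraic number of degree $d+1$ can be approximated to order $d+1$ by real algebraic numbers of degree $d$ all of whose $p$-adic conjugates are logarithmically small. We give a short proof, based on the units of the rings $\Z[p^s\theta]$ for a suitable algebraic integer $\theta$. It uses no $p$-adic analysis, and a single norm identity gives both the order of approximation and the degree of the approximants. The same construction improves the exponent of the logarithm when the unit rank is at least two.
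\end{abstract}

\section{Introduction}

In 2004, de Mathan and Teuli\'e \cite{MT} introduced a variant of Littlewood's conjecture in which one of the two distances to the nearest integer, written $\|\cdot\|$, is replaced by a $p$-adic absolute value. As usual, $|p|_p=1/p$.

\begin{conjecture}[de Mathan--Teuli\'e]
If $\alpha$ is real and $p$ is prime, then $q\cdot\|q\alpha\|\cdot|q|_p$ takes arbitrarily small values as $q$ runs through the positive integers.
\end{conjecture}

They settled the case of quadratic $\alpha$. Einsiedler and Kleinbock \cite{EK} then showed that the possible exceptions form a set of Hausdorff dimension zero.

Bugeaud and de Mathan \cite{BM} carried the question over to approximants of higher degree. Write $H(P)$ for the largest modulus of a coefficient of a polynomial $P$. For an algebraic number $\xi$ with minimal polynomial $P$ over $\Z$, put $H(\xi)=H(P)$, and let $\Norm(\xi)$ be the product of the roots of $P$.

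\begin{problem}[Bugeaud--de Mathan]
Fix a prime $p$, an integer $d\ge1$, and a real number $\alpha$ which is transcendental or of degree greater than $d$. Does
\[
H(\xi)^{d+1}\cdot|\alpha-\xi|\cdot\min\{|\Norm(\xi)|_p,1\}
\]
take arbitrarily small values as $\xi$ runs through the non-zero real algebraic numbers of degree at most $d$?
\end{problem}

The main theorem of \cite{BM} shows, in a quantitative form, that it does when $\alpha$ has degree $d+1$. Our aim is to give a simpler proof of that theorem.

\section{Results}

An absolute value $|\cdot|_v$ above $p$ on a number field is always taken to extend $|\cdot|_p$. The following statement is Theorem 1 of \cite{BM}.

\begin{theorem}[Bugeaud--de Mathan]\label{t1}
Fix a prime $p$ and a real algebraic number $\alpha$ of degree $d+1\ge2$, and let $r$ be the unit rank of $\Q(\alpha)$. For suitable positive constants $c_1,c_2,c_3$, infinitely many real algebraic numbers $\xi$ of degree $d$ satisfy the three conditions
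\begin{gather}
|\alpha-\xi|<c_1H(\xi)^{-d-1},\label{e1}\\
|\xi|_v<c_2(\log 3H(\xi))^{-1/(rd)}\quad\text{for all $v$ above $p$ on $\Q(\xi)$},\label{e2}\\
|\alpha-\xi|\cdot\min\{|\Norm(\xi)|_p,1\}<c_3H(\xi)^{-d-1}(\log 3H(\xi))^{-1/r}.\label{e3}
\end{gather}
\end{theorem}

Inequality \eqref{e1} alone goes back to Wirsing \cite{W}, and the case $d=1$ to \cite{MT}.

The proof in \cite{BM} starts from a unit $\eta$ which is $p$-adically close to $1$ and whose conjugates other than $\eta$ are nearly equal. It writes a multiple of $\alpha^d\eta$ as $P(\alpha)$. The coefficients and the $p$-adic roots of $P$ are estimated by means of a dual basis, embeddings into $\C_p$ and $p$-adic logarithms. A trace computation bounds $|P'(\alpha)|$ from below, and an argument from \cite{B} is invoked to show that the root near $\alpha$ is real and of degree $d$.

We retain the use of units with nearly equal conjugates, which is due to Peck \cite{P}, and the idea of imposing a congruence on them, as in \cite{MT,BM}. Our Lemma~\ref{l2} is a variant of Lemma 3 of \cite{BM}, and its proof starts from Peck's sequence of units (compare Lemma 5 of \cite{BM}). For the dual problem of simultaneous rational approximation, Dhanda, Flynn and Haynes \cite{DFH} recently obtained such units from Minkowski's theorem, applied in a congruence subgroup.

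The simplification lies in the passage from the unit to $\xi$. We take an algebraic integer $\theta=b/\alpha$, with $b\in\Z$, and a power $N$ of $p$, and we choose $\eta$ \emph{in the ring $\Z[N\theta]$}, say $\eta=Q(N\theta)$. The $p$-adic estimates can then be read off from this expression. Moreover, every factor $R$ of $Q$ gives a unit $R(N\theta)$, and the fact that its norm is $\pm1$ yields both the irreducibility of $Q$ and \eqref{e1}. The only result used beyond elementary facts is Dirichlet's unit theorem.

In this argument the exponent of the logarithm comes from the index of the unit group of $\Z[N\theta]$ in that of $\Z[\theta]$. A crude bound for the index gives Theorem~\ref{t1}. A more careful count gives the following complement, which is stronger when $r\ge2$.

\begin{theorem}\label{t2}
Put $w=rd-r(r-1)/2$. Theorem~\ref{t1} remains true with the exponent $-1/w$ instead of $-1/(rd)$ in \eqref{e2}, and $-d/w$ instead of $-1/r$ in \eqref{e3}.
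\end{theorem}

For totally real $\alpha$, the exponent $-1/d$ in \eqref{e3} thus becomes $-2/(d+1)$. For the dual problem, Bugeaud and de Mathan \cite[Theorem 1.2]{BM2} recently reached the exponent $-2/(r+1)$ by a different method, a second-order estimate for the $p$-adic logarithm. In the opposite direction, Theorem 2 of \cite{BM}, which we do not revisit, shows that the exponent in \eqref{e2} cannot be arbitrarily large in absolute value once $c_1$ is fixed.

Section 3 contains two lemmas, from which Theorem~\ref{t1} is deduced in Section 4. Section 5 is needed only for Theorem~\ref{t2}. Constants implied by $\ll$ and $O(\cdot)$ depend at most on $\alpha$ and $p$.

\section{Auxiliary lemmas}

Let $b$ be the least positive integer for which $\theta=b/\alpha$ is an algebraic integer. Let $f$ be the minimal polynomial of $\theta$, let $\theta_0=\theta,\theta_1,\dots,\theta_d$ be its roots, and let $\sigma_j$ be the embedding of $\Q(\theta)=\Q(\alpha)$ into $\C$ which sends $\theta$ to $\theta_j$.

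\begin{lemma}\label{l1}
There exist $c$ in $(0,|\theta|/2]$ and $\delta$ in $(0,1/2]$, depending only on $\alpha$, with the following property. Let $G\in\R[X]$ have degree at most $d$ and satisfy
\[
|G(\theta)|\le\delta,\qquad |G(\theta_j)-1|\le\delta\quad(1\le j\le d).
\]
Then $G=g\,(X-\zeta_1)\cdots(X-\zeta_d)$, where $1\ll|g|\le H(G)\ll1$, the root $\zeta_1$ is real, and
\begin{equation}\label{sep}
|\zeta_1-\theta|<c,\qquad |\zeta_i-\theta_j|>c\quad\text{for }(i,j)\ne(1,0).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial
\[
G_0(X)=1-\frac{f(X)}{(X-\theta)f'(\theta)}
\]
has degree $d$ and takes the values $0,1,\dots,1$ at $\theta_0,\theta_1,\dots,\theta_d$. Its root $\theta$ is simple, because $G_0'(\theta)=-f''(\theta)/(2f'(\theta))$ and $f''$ is a non-zero integer polynomial of smaller degree than $f$. Hence exactly one of the $d(d+1)$ differences between a root of $G_0$ (counted with multiplicity) and a root of $f$ is zero. Choose $c\le|\theta|/2$ so that all the others have modulus at least $2c$.

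By Lagrange interpolation, $H(G-G_0)\ll\delta$. For $\delta$ small enough, $G$ therefore has degree $d$ and obeys the stated bounds for $g$ and $H(G)$. By continuity of roots, we may also assume that its roots can be paired with those of $G_0$ at distances less than $c$. This gives \eqref{sep}. Finally, $\zeta_1$ is the only root of the real polynomial $G$ in the disc $|z-\theta|<c$, so it equals its complex conjugate.
\end{proof}

We fix these values of $c$ and $\delta$. Put $A=\Z[\theta]$ and let $U$ be its group of units. Dirichlet's unit theorem for orders \cite[Chapter 2, Section 4]{BS} states that $U\cong\{\pm1\}\times\Z^r$, and that the vectors $(\log|\sigma_j(u)|)_{1\le j\le d}$, $u\in U$, form a full lattice in the $r$-dimensional space
\[
W=\{x\in\R^d:\ x_i=x_j\text{ whenever }\theta_i=\overline{\theta_j}\}.
\]

\begin{lemma}\label{l2}
For every subgroup $V$ of finite index $h$ in $U$, there are $\eta\in V$ and a real number $T\ge2$ such that $\log T\ll h$ and
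\[
|\eta/T|\le\delta,\qquad |\sigma_j(\eta)/T-1|\le\delta\quad(1\le j\le d).
\]
\end{lemma}

\begin{proof}
As $W$ contains $(1,\dots,1)$, for each integer $n\ge0$ there is $u_n\in U$ with $\log|\sigma_j(u_n)|=n\log(1/\delta)+O(1)$ for $1\le j\le d$. The points
\[
z_n=(\delta^n\sigma_1(u_n),\dots,\delta^n\sigma_d(u_n))
\]
thus lie in a fixed compact subset of $(\C^\times)^d$. Cut this set into $L\ll1$ pieces so small that $|x_j/y_j-1|\le\delta$ for all $j$ whenever $x$ and $y$ lie in the same piece.

Among the integers $0,1,\dots,Lh$ there are two, $m<n$, such that $z_m,z_n$ lie in the same piece and $u_m,u_n$ lie in the same coset of $V$. Take $\eta=u_n/u_m$ and $T=\delta^{m-n}$. Then $\eta\in V$, $T\ge1/\delta\ge2$, $\log T\ll h$, and $|\sigma_j(\eta)/T-1|\le\delta$ for $1\le j\le d$. In particular $|\sigma_j(\eta)|\ge T/2\ge1$ for these $j$. Since $\eta$ has norm $\pm1$, we get $|\eta|\le1\le\delta T$.
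\end{proof}

\section{Proof of Theorem 1}

Let $N=p^s$, with $s\ge1$ and $N>1/c$. The ring
\[
A_N=\Z[N\theta]=\Z+N\theta\,\Z+\dots+(N\theta)^d\,\Z
\]
contains $N^dA$. Let $U_N$ be its group of units and put $h_N=[U:U_N]$. If $e$ denotes the order of $(A/pA)^\times$, then $u^e\in1+pA$ for every $u\in U$. Taking $p$-th powers repeatedly, we find
\begin{equation}\label{cong}
u^{eN^k}\in1+N^kA\qquad(u\in U,\ k\ge0).
\end{equation}
So $U_N$ contains all the $eN^d$-th powers in $U$, and
\begin{equation}\label{index}
h_N\le2(eN^d)^r\ll N^{rd}.
\end{equation}

Let $\eta$ and $T$ be given by Lemma~\ref{l2} for $V=U_N$, and write
\[
\eta=Q(N\theta),\qquad Q(X)=q_0+q_1X+\dots+q_dX^d\in\Z[X].
\]
Here $p\nmid q_0$, as otherwise the unit $\eta$ would lie in $pA$. The polynomial $G(X)=Q(NX)/T$ takes the value $\sigma_j(\eta)/T$ at $\theta_j$, so Lemma~\ref{l1} applies to it. In the notation of that lemma, $Q$ has the roots $N\zeta_1,\dots,N\zeta_d$, and $|q_d|N^d=|g|T\gg T$.

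Consider a factor $R=a\prod_{i\in I}(X-N\zeta_i)$ of $Q$ in $\Z[X]$, of degree $m\ge1$. The number $R(N\theta)$ divides $\eta$ in $A$, so it is a unit. Taking its norm, we obtain
\begin{equation}\label{key}
1=\prod_{j=0}^d|R(N\theta_j)|=\bigl(|a|N^m\bigr)^{d+1}\prod_{i\in I}\prod_{j=0}^d|\zeta_i-\theta_j|.
\end{equation}
If $1\notin I$, then by \eqref{sep} the right-hand side is at least $(Nc)^{m(d+1)}>1$, which is absurd. Thus every non-constant factor of $Q$ vanishes at the simple root $N\zeta_1$, and $Q$ is irreducible over $\Q$ by Gauss's lemma. For $R=Q$, the same identity and \eqref{sep} give
\[
|\zeta_1-\theta|\ll\bigl(|q_d|N^d\bigr)^{-d-1}\ll T^{-d-1}.
\]

Since $|\zeta_1|\ge|\theta|/2$, we may put $\xi=b/\zeta_1$. This is a real algebraic number of degree $d$, and it is a root of the integer polynomial
\[
P(X)=q_0X^d+q_1(bN)X^{d-1}+\dots+q_d(bN)^d=T\,X^dG(b/X).
\]
Hence $P$ is an integer multiple of the minimal polynomial of $\xi$, and $H(\xi)\le H(P)\ll T$. Therefore
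\[
|\alpha-\xi|=\frac{b\,|\zeta_1-\theta|}{|\theta\zeta_1|}\ll T^{-d-1}\ll H(\xi)^{-d-1},
\]
which is \eqref{e1}.

The number $\xi/(bN)$ is a root of $q_0X^d+q_1X^{d-1}+\dots+q_d$, whose leading coefficient is prime to $p$. It is thus integral at every place $v$ above $p$. Also $\Norm(\xi)=\pm q_d(bN)^d/q_0$, and $\log T\ll h_N$. Consequently,
\begin{equation}\label{final}
|\xi|_v\le N^{-1},\qquad 0<|\Norm(\xi)|_p\le N^{-d},\qquad \log 3H(\xi)\ll h_N.
\end{equation}
By \eqref{index}, the last inequality gives $N^{-1}\ll(\log3H(\xi))^{-1/(rd)}$. The first then yields \eqref{e2}, and the second, with \eqref{e1}, yields \eqref{e3}. The second also shows that we obtain infinitely many distinct $\xi$ as $s$ tends to infinity. \qed

\section{Proof of Theorem 2}

In view of \eqref{final}, it suffices to replace \eqref{index} by $h_N\ll N^w$.

Put $k=d-r\ge0$ and consider the ring $B=A_N+N^kA$. The numbers $N^{\min(i,k)}\theta^i$, $0\le i\le d$, form a $\Z$-basis of $B$, so
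\[
[B:A_N]=N^{1+2+\dots+r}=N^{r(r+1)/2}.
\]
The group $V$ of $eN^k$-th powers in $U$ has index $\ll N^{rk}$, and it lies in $B^\times$ by \eqref{cong}.

Let $\overline{A}_N\subset\overline B$ be the quotients of $A_N$ and $B$ by their common ideal $N^dA$. In the finite ring $\overline{A}_N$, both $p$ and $N\theta$ are nilpotent. The class of $x_0+x_1N\theta+\dots+x_d(N\theta)^d$, with $x_i\in\Z$, is therefore invertible whenever $p\nmid x_0$. So at least half of the elements of $\overline{A}_N$ are invertible, and
\[
\bigl[\,\overline B^{\times}:\overline{A}_N^{\times}\bigr]\le2\,[B:A_N]=2N^{r(r+1)/2}.
\]
The kernel of the natural homomorphism $V\to\overline B^{\times}/\overline{A}_N^{\times}$ is a subgroup of $U$ contained in $A_N$, hence in $U_N$. It follows that
\[
h_N\le[U:V]\cdot2N^{r(r+1)/2}\ll N^{r(d-r)+r(r+1)/2}=N^w,
\]
as required. \qed

\end{document}
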